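\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{NB}{N.B}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ini}{in}

\title{Hovels, extremal vectors and Littelmann paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaussent and Rousseau proved that the segments in the hovel of a symmetrizable Kac-Moody group retract onto Hecke paths, and that those with a given end and a given image are parametrized by a Zariski open subset $P$ of $\C^N$, with $N$ maximal exactly for LS paths. We give a short proof, starting from the definition of the hovel and using no galleries, twin buildings or root operators. A broken segment turns out to be straight if and only if the valuation of one extremal vector is affine along it, and this gives the inequation defining $P$. The original statement also asserts that $P$ is stable under $(\C^*)^N$. We show that this fails for $\mathrm{SL}_3$, and prove a decomposition into cells in its place.
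\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a symmetrizable Kac-Moody group and $\g^\vee$ the Langlands dual of its Lie algebra. P.~Littelmann \cite{Lit94} computes the weight multiplicities of $\g^\vee$ by counting certain piecewise linear paths, the LS paths. For $G$ semisimple, such paths arise when the Bruhat-Tits building is retracted onto an apartment. This was shown by S.~Gaussent and P.~Littelmann \cite{GL05} in terms of galleries, and by M.~Kapovich and J.~Millson \cite{KM08}, who introduced the larger class of Hecke paths.

To treat any $G$, S.~Gaussent and G.~Rousseau \cite{GR08} constructed the hovel $\I$ of $G$ over a discretely valued field whose residue field $\kappa$ contains $\C$. It has a retraction $\rho$ onto an apartment $\A$, centered at the negative fundamental sector-germ. Our aim is a simple proof of their main results \cite[Theorems 1.1 and 1.2, or 6.2, 6.3 and 6.5]{GR08}.

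\begin{theo}[see \ref{th:retract}]\label{th:A}
The image under $\rho$ of a segment of shape $\lambda$ in $\I$ is a Hecke path of shape $\lambda$.
\end{theo}

\begin{theo}[see \ref{th:main}]\label{th:B}
Let $\pi_1$ be a Hecke path of shape $\lambda$ and of dual dimension $N$, and let $y\in\I$ satisfy $\rho(y)=\pi_1(1)$. The segments which end at $y$ and retract onto $\pi_1$ are parametrized by a nonempty Zariski open subset $P$ of $\kappa^N$, and $P$ is a finite disjoint union of subvarieties isomorphic to some $\kappa^p\times(\kappa^*)^q$.

If $\lambda$ and $\pi_1(0)$ are cocharacters, then $N\le\hgt(\lambda-\pi_1(1)+\pi_1(0))$, with equality if and only if $\pi_1$ is an LS path.
\end{theo}

This differs from \cite{GR08} in one clause. It is asserted there that $P$ is a union of coordinate products of copies of $\kappa$ and $\kappa^*$, hence stable under $(\kappa^*)^N$. If only a bijection with such a set is required, this follows from Theorem~\ref{th:B} by cardinality. For the variety $P$ it is false, even after a change of coordinates (\ref{sse:toric}). The decomposition into cells is the correct form of that clause.

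The proof in \cite{GR08} has three stages. A theory of ``good fixators'' controls the intersections of apartments. It is used to show that the residue of $\I$ at a point is a twin building, where galleries are folded and unfolded. The bound on $N$ then comes from root operators. The later treatments of the lifting problem that we know, for this and other retractions, also work in the residue twin building \cite{GR14,Mut19,BHR}. A.~H\'ebert \cite[Theorem 4.7.12]{Heb26} has a different proof of Theorem~\ref{th:A}, by small translations of the segment. It covers segments which are not preordered as well, and rests on axioms about apartments which must then be verified for $\I$.

We need none of these stages. Each point $p\in\I$ defines a valuation $\omega_p$ on the lowest weight modules. The \emph{broken} segments which lift a given path form an affine space $\kappa^N$. Such a lift $\pi$ is straight if and only if $t\mapsto\omega_{\pi(t)}(m)$ is affine for one suitable vector $m$, and this says that a product of matrix coefficients does not vanish. One induction shows that this product is a nonzero polynomial exactly for Hecke paths. Both theorems follow at once, with no separate passage from local to global straightness. The bound on $N$ comes from a telescoping sum, which computes the defect exactly.

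Several ingredients are borrowed. Points of a building are viewed as norms by O.~Goldman and N.~Iwahori \cite{GI63}, and J.~Kamnitzer \cite{Kam10} detects semi-infinite orbits by valuations of extremal vectors. The coordinates on the lifts are those of \cite{GL05} and \cite[\S6.3]{GR08}. At a special point, Proposition~\ref{pr:local} is the description of the Bruhat order by I.~Bernstein, I.~Gelfand and S.~Gelfand \cite{BGG73}, together with the recursion of D.~Kazhdan and G.~Lusztig \cite{KL79} and V.~Deodhar \cite{Deo85}. The role of Deodhar's recursion in this problem was made explicit by D.~Muthiah \cite{Mut19}. We have not met the straightness criterion (Proposition~\ref{pr:straight}) or the defect formula (Proposition~\ref{pr:LS}) in the literature.

Section~\ref{se:def} lists all that we assume: textbook facts on Kac-Moody groups, and the definition of $\I$. Section~\ref{se:first} constructs the valuations and the retraction. Section~\ref{se:paths} deals with paths and does not involve $\I$. The theorems are proved in Section~\ref{se:segments}.

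\section{Kac-Moody groups and the hovel}\label{se:def}

The framework is that of \cite{GR08}. For \ref{sse:group} and \ref{sse:extremal}, see \cite{Kac90,Kum02,Rem02}.

\subsection{The group}\label{sse:group}

Let $\g=\mathfrak h\oplus\bigoplus_{\gamma\in\Delta}\g_\gamma$ be a complex symmetrizable Kac-Moody algebra, with character and cocharacter lattices $X$ and $Y$. The simple roots, and the simple coroots, are linearly independent. We write $\Phi$ for the set of real roots, $W$ for the vectorial Weyl group, $s_\beta$ for its reflections, $Q^\vee$ for the coroot lattice, and $\A=Y\otimes\mathbb R$. We fix a linear form $\hgt$ on $\A$ equal to $1$ on the simple coroots.

Let $K\supset\C$ be a field with a discrete valuation $\omega$, a uniformizer $\varpi$ with $\omega(\varpi)=1$, ring of integers $\mathcal O$ and residue field $\kappa$. Let $G$ be the minimal Kac-Moody group over $K$. It contains the torus $T(K)$, its normalizer $N(K)$, the root elements $x_\beta(b)=\exp(be_\beta)$ for $\beta\in\Phi$, and the group $U^-$ generated by those with $\beta<0$. For $\alpha$ simple, $\tilde s_\alpha\in N(\C)$ is the usual lift of $s_\alpha$. We use three facts.

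\begin{itemize}
\item[(K1)] $G$ is generated by $T(K)$, $U^-$ and the $\tilde s_\alpha$. For $\alpha$ simple, $U^-=(U^-\cap\tilde s_\alpha^{-1}U^-\tilde s_\alpha)\,x_{-\alpha}(K)$. For $b\neq0$, in $K$ or in $\kappa$, one has the $\mathrm{SL}_2$ identity
\begin{equation}\label{eq:sl2}
x_\alpha(b)=x_{-\alpha}(b^{-1})\,\tilde s_\alpha\,\alpha^\vee(b^{-1})\,x_{-\alpha}(b^{-1}).
\end{equation}
\item[(K2)] $U^-$ lies in the pro-unipotent group $\hat U(K)$ with Lie algebra $\prod_{\gamma\in\Delta^+}\g_{-\gamma}\otimes K$. For any enumeration of $\Delta^+$, an element of $\hat U(K)$ is uniquely a product $\prod_\gamma\exp(f_\gamma)$ with $f_\gamma\in\g_{-\gamma}\otimes K$. We call the $f_\gamma$ its \emph{coordinates}. By the Campbell-Hausdorff formula, products, inverses and changes of enumeration are given by graded Lie polynomials with rational coefficients. The same holds for $\hat U(\kappa)$.
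\item[(K3)] A tensor product of simple integrable lowest weight modules is a direct sum of such modules \cite[\S10.7]{Kac90}.
\end{itemize}

\subsection{Extremal vectors}\label{sse:extremal}

Fix a dominant $\lambda\in\A$. For $\xi\in W\lambda$ and $z\in\A$, put
\[
I(\xi)=\{\gamma\in\Delta^+\mid\gamma(\xi)<0\},\qquad I_z(\xi)=\{\beta\in I(\xi)\mid\beta(z)\in\Z\}.
\]
These are finite sets of real roots, and we denote their cardinalities by $\ell(\xi)$ and $\ell_z(\xi)$. Thus $\ell=\ell_0$, and $\ell(\xi)$ is the length of the shortest $w$ with $w\lambda=\xi$. If $\xi\ne\lambda$, then $I(\xi)$ contains a simple root $\alpha$, and $I(\xi)=\{\alpha\}\sqcup s_\alpha I(s_\alpha\xi)$. By induction,
\begin{equation}\label{eq:ht}
\hgt(\lambda-\xi)=-\sum_{\beta\in I(\xi)}\beta(\xi).
\end{equation}

Choose a dominant $\chi\in X$ such that $\chi(\alpha^\vee)=0\Leftrightarrow\alpha(\lambda)=0$ for $\alpha$ simple. Then $\chi$ and $\lambda$ have the same stabilizer in $W$. Let $L$ be the simple module of lowest weight $-\chi$, and $c=-\chi(\lambda)$. To $\xi=w\lambda$ we attach the weight $\mu_\xi=-w\chi$, of multiplicity one, and a nonzero vector $v_\xi\in L$ of this weight. For every weight $\mu$ of $L$,
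\begin{equation}\label{eq:E}
\mu(\xi)\ge c,\quad\text{with equality if and only if }\mu=\mu_\xi .
\end{equation}
Indeed, we may take $\xi=\lambda$. The module $L$ is generated from $v_\lambda$ by the $e_\alpha$ with $\alpha$ simple, and $e_\alpha v_\lambda=0$ when $\alpha(\lambda)=0$.

Let $\gamma$ be a root with $\gamma(\xi)\le0$. By \eqref{eq:E}, no $\mu_\xi+k\gamma$ with $k\ge1$ is a weight. Hence:
\begin{itemize}
\item[(E1)] $\g_\gamma v_\xi=0$; if $\gamma$ is real, applying $x_{-\gamma}(b)$ to a vector does not change its coefficient on $v_\xi$.
\item[(E2)] If $\beta\in I(\xi)$, then $v_{s_\beta\xi}\in\C^*e_{-\beta}^kv_\xi$ for some $k\ge1$, by $\mathfrak{sl}_2$-theory.
\end{itemize}

\subsection{The hovel}\label{sse:hovel}

The group $N(K)$ acts on $\A$ through $W\ltimes Y$. The subgroup $N(\C)$ acts linearly, and $\tau\in T(K)$ is the translation on which each $\mu\in X$ takes the value $-\omega(\mu(\tau))$.

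Let $M$ be $\g$, or a direct sum of simple integrable lowest weight modules with weights in $X$. For $m=\sum_\mu m_\mu\in M\otimes K$ and $x\in\A$, put
\[
\omega_x(m)=\min_\mu\big(\omega(m_\mu)+\mu(x)\big),
\]
where $\omega(m_\mu)$ is the least valuation of a coefficient of $m_\mu$ in a $\C$-basis of $M_\mu$. Clearly $\omega_{nx}(nm)=\omega_x(m)$ for $n\in N(K)$.

The hovel $\I$ is the quotient of $G\times\A$ in which $(g,x)\sim(g',x')$ when there is $n\in N(K)$ with $x'=nx$ and $g^{-1}g'n\in G_x$. It is a $G$-set containing $\A$, and $G_x$ is the fixator of $x$. In \cite[\S\S3.6--3.8]{GR08}, $G_x$ is generated by the fixator of $x$ in $N(K)$ and by a subgroup of the stabilizer of the lattices $\{\omega_x\ge0\}$. We only retain the two inclusions which come with this construction.
\begin{itemize}
\item[(H1)] $G_x$ stabilizes $\{m\in M\otimes K\mid\omega_x(m)\ge0\}$, for each $M$ as above.
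\item[(H2)] $G_x$ contains $x_\beta(b)$ if $\beta(x)+\omega(b)\ge0$. It contains every $u\in U^-$ whose coordinates satisfy $\omega(f_\gamma)\ge\gamma(x)$ for all $\gamma$.
\end{itemize}
A \emph{segment of shape $\lambda$} is a map $[0,1]\to\I$ of the form $t\mapsto g(x+t\xi)$, with $g\in G$, $x\in\A$ and $\xi\in W\lambda$.

\section{Valuations and the retraction}\label{se:first}

We draw the consequences of (H1) and (H2): the valuations, the retraction, and the action of $U^-$ on a short segment of $\A$.

\subsection{The valuation at a point}

\begin{lemm}\label{le:val}
Let $M$ be a simple integrable lowest weight module. The formula $\omega_{gx}(m)=\omega_x(g^{-1}m)$ defines $\omega_p$ on $M\otimes K$ for every $p\in\I$, and $\omega_{gp}(gm)=\omega_p(m)$.
\end{lemm}

\begin{proof}
It suffices to show that $g\in G_x$ preserves $\omega_x$. By (H1) and (K3), it preserves $\lfloor\omega_x\rfloor$ on $M^{\otimes k}\otimes K$. As $\omega_x(m^{\otimes k})=k\,\omega_x(m)$, we get $\lfloor k\,\omega_x(gm)\rfloor=\lfloor k\,\omega_x(m)\rfloor$ for all $k\ge1$.
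\end{proof}

\subsection{The retraction}

A \emph{broken segment of shape $\lambda$} is a map $\pi:[0,1]\to\I$ which, on each closed interval of some finite subdivision, has the form $t\mapsto u(x+t\xi)$ with $u\in U^-$, $x\in\A$ and $\xi\in W\lambda$. The next lemma is the usual reduction of the Iwasawa decomposition to rank one, cf.\ \cite[7.3.1]{BT72}.

\begin{lemm}\label{le:rho}
1) The set of broken segments of shape $\lambda$ is stable under $G$. In particular, it contains the segments of shape $\lambda$.

2) For $p\in\I$, the orbit $U^-p$ meets $\A$ in exactly one point $\rho(p)$, and $\omega_p(v_\lambda)=\mu_\lambda(\rho(p))$.
\end{lemm}

\begin{proof}
1) Stability under $U^-$ and $T(K)$ is clear. By (K1), $\tilde s_\alpha U^-\subset U^-x_\alpha(K)\tilde s_\alpha$. So it is enough to apply $x_\alpha(b)$, $b\neq0$, to an affine path in $\A$. Cut this path at the wall $\alpha=-\omega(b)$. On one side, $x_\alpha(b)$ acts trivially by (H2). On the other side, the last factor of \eqref{eq:sl2} acts trivially, so that $x_\alpha(b)$ acts as an element of $U^-N(K)$.

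2) By 1) for $\lambda=0$, we can write $p=ux$ with $u\in U^-$ and $x\in\A$. A lowest weight vector $v\in M$, of weight $\mu$, is fixed by $U^-$, so $\omega_p(v)=\omega_x(v)=\mu(x)$. These $\mu$ span the dual of $\A$, hence $p$ determines $x$.
\end{proof}

By (H2), each $u\in U^-$ fixes a sector of the negative fundamental germ. So $\rho$ is the retraction of \cite[\S4.4]{GR08}.

\subsection{Lifting a short segment}

Choose representatives $\tilde a\in\mathcal O$ of the elements $a\in\kappa$, and an order on each $I(\xi)$. For $a\in\kappa^{I_z(\xi)}$, put
\[
u_{z,\xi}(a)=\prod_{\beta\in I_z(\xi)}x_{-\beta}\big(\tilde a_\beta\varpi^{\beta(z)}\big)\in U^-\cap G_z,
\qquad
\bar u_{z,\xi}(a)=\prod_{\beta\in I_z(\xi)}x_{-\beta}(a_\beta)\in\hat U(\kappa).
\]

\begin{lemm}\label{le:short}
Let $\sigma:[t',t'']\to\A$ be affine, with $t'<t''$, velocity $\xi\in W\lambda$ and end $z$. Suppose that $I_{\sigma(t)}(\xi)=\emptyset$ for $t'<t<t''$. Then, for each $u\in U^-\cap G_z$, there is a unique $a$ such that $u\sigma=u_{z,\xi}(a)\sigma$.
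\end{lemm}

\begin{proof}
First, $u\in U^-$ fixes a point $x\in\A$ if and only if $\omega(f_\gamma)\ge\gamma(x)$ for all $\gamma$. One direction is (H2). For the other, let $\gamma$ violate the inequality and have minimal height, and take $h\in\mathfrak h$ with $\gamma(h)=1$. The component of weight $-\gamma$ of $\mathrm{Ad}(u)h$ is $f_\gamma$ plus rational multiples of brackets of $h$ with coordinates of smaller height. So $\omega_x(\mathrm{Ad}(u)h)<0$, and $u\notin G_x$ by (H1).

For $f\in\g_{-\gamma}\otimes K$ with $\omega(f)\ge\gamma(z)$, let $\bar f$ be the residue of $\varpi^{-\gamma(z)}f$ if $\gamma(z)\in\Z$, and $0$ otherwise. This respects sums and brackets. By (K2), it induces a homomorphism $u\mapsto\bar u$ from $U^-\cap G_z$ to $\hat U(\kappa)$, which sends $u_{z,\xi}(a)$ to $\bar u_{z,\xi}(a)$.

Let $u\in U^-\cap G_z$. It fixes $\sigma$ if and only if $\omega(f_\gamma)\ge\gamma(\sigma(t))$ for all $\gamma$ and $t$. This is automatic for $\gamma\notin I(\xi)$. For $\gamma\in I(\xi)$, no integer lies strictly between $\gamma(z)$ and $\gamma(\sigma(t'))>\gamma(z)$. So the condition reads $\omega(f_\gamma)>\gamma(z)$, that is, $\bar f_\gamma=0$. Thus $u$ fixes $\sigma$ if and only if $\bar u$ lies in the subgroup $H$ of $\hat U(\kappa)$ corresponding to the $\gamma\in\Delta^+$ with $\gamma(\xi)\ge0$. Now enumerate $\Delta^+$ beginning with $I(\xi)$. Then (K2) shows that any $\bar u$ lies in $\bar u_{z,\xi}(a)H$ for exactly one $a$.
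\end{proof}

We also need this reduction on $L$. Let $0\neq m\in L\otimes K$. Its \emph{initial form} $\ini_z(m)\in L\otimes\kappa$ is the sum of the residues of the $\varpi^{-\omega(m_\mu)}m_\mu$, over the $\mu$ which attain the minimum $\omega_z(m)$. With $\delta=\omega_z(m)$, the operator $\varpi^{\beta(z)}e_{-\beta}$ sends $\varpi^{\delta-\mu(z)}v$ to $\varpi^{\delta-(\mu-\beta)(z)}e_{-\beta}v$. Therefore
\begin{equation}\label{eq:in}
\ini_z\big(u_{z,\xi}(a)\,m\big)=\bar u_{z,\xi}(a)\,\ini_z(m).
\end{equation}

\section{Littelmann paths}\label{se:paths}

We translate the Hecke condition into the nonvanishing of a polynomial (\ref{sse:coef}). Then we measure how far a Hecke path is from being LS (\ref{sse:LS}).

\subsection{Hecke paths and LS paths}\label{sse:defpaths}

A \emph{$z$-chain} from $\xi$ to $\eta$ is a sequence $\xi=\zeta_0,\dots,\zeta_k=\eta$ in $W\lambda$, with $k\ge0$, whose \emph{steps} have the form $\zeta\to s_\beta\zeta$ with $\beta\in I_z(\zeta)$. Every $z$-chain is a $0$-chain.

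A \emph{$\lambda$-path} is a continuous piecewise affine map $\pi_1:[0,1]\to\A$ with velocities in $W\lambda$. As the sets $I(\xi)$ are finite, we can choose $0=t_0<\dots<t_r=1$ such that, for $t_{j-1}<t<t_j$, the velocity is a constant $\xi_j$ and $I_{\pi_1(t)}(\xi_j)=\emptyset$. Put $z_j=\pi_1(t_j)$. This notation is kept to the end, and the following notions do not depend on the subdivision.

\begin{defi}[\cite{KM08}, \cite{Lit94}, {\cite[\S5]{GR08}}]
1) The path $\pi_1$ is a \emph{Hecke path} if, for $0<j<r$, there is a $z_j$-chain from $\xi_j$ to $\xi_{j+1}$.

2) It is an \emph{LS path} if $\lambda,z_0\in Y$ and, for $0<j<r$, there is a $0$-chain from $\xi_j$ to $\xi_{j+1}$ whose steps $\zeta\to s_\beta\zeta$ satisfy $\ell(s_\beta\zeta)=\ell(\zeta)-1$ and $t_j\beta(\zeta)\in\Z$.

3) Its \emph{dual dimension} and \emph{codimension} are
\[
\ddim\pi_1=\sum_{j=1}^r\ell_{z_j}(\xi_j),\qquad\codim\pi_1=\sum_{j=1}^r\ell_{z_{j-1}}(\xi_j).
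\]
\end{defi}

\subsection{Chains and a matrix coefficient}\label{sse:coef}

Let $F_{z,\xi,\eta}(a)$ be the coefficient of $v_\eta$ in $\bar u_{z,\xi}(a)v_\xi$. It is a polynomial on $\kappa^{I_z(\xi)}$. Let $R_z(\xi,\eta)$ be the open set where it does not vanish. We call \emph{cell} a locally closed subvariety isomorphic to some $\kappa^p\times(\kappa^*)^q$.

\begin{prop}\label{pr:local}
The set $R_z(\xi,\eta)$ is nonempty if and only if there is a $z$-chain from $\xi$ to $\eta$. In that case, there is such a chain with exactly $\ell_z(\xi)-\ell_z(\eta)$ steps, and $R_z(\xi,\eta)$ is a finite disjoint union of cells.
\end{prop}

\begin{proof}
Let $\hat U_z\subset\hat U(\kappa)$ be the subgroup corresponding to the $\gamma\in\Delta^+$ with $\gamma(z)\in\Z$. Let $O_z(\xi)$ be the $\hat U_z$-orbit of $[v_\xi]$ in $\mathbb P(L\otimes\kappa)$; it is stable under $T(\kappa)$. By (K2) and (E1), the map $a\mapsto[\bar u_{z,\xi}(a)v_\xi]$ is onto $O_z(\xi)$, for any order on $I_z(\xi)$. It is an isomorphism, because the component of weight $\mu_\xi-\beta$ of $\bar u_{z,\xi}(a)v_\xi$ is $a_\beta e_{-\beta}v_\xi$ plus a polynomial in the $a_{\beta'}$ of smaller height, and $e_{-\beta}v_\xi\ne0$. So we may view $R_z(\xi,\eta)$ as the part of $O_z(\xi)$ where the coefficient of $v_\eta$ is nonzero.

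Suppose there is a $z$-chain from $\xi$ to $\eta$. The linear span of $\hat U_zv_\xi$ is stable under $e_{-\beta}=\log x_{-\beta}(1)$ for each $\beta\in\Phi^+$ with $\beta(z)\in\Z$. By (E2), it contains $v_\eta$. Hence $R_z(\xi,\eta)\ne\emptyset$.

Suppose now that $R_z(\xi,\eta)\neq\emptyset$. We construct the chain and the cells by induction on $\ell(\xi)$, for all $z$ and $\eta$. If $\xi=\lambda$, the orbit is a point and $\eta=\lambda$. Otherwise, take a simple root $\alpha\in I(\xi)$ and write $s=s_\alpha$, $\tilde s=\tilde s_\alpha$.

a) If $\alpha(z)\notin\Z$, then $sI_z(\zeta)=I_{sz}(s\zeta)$ for all $\zeta\in W\lambda$. So $\tilde s$ maps $R_z(\xi,\eta)$ isomorphically onto $R_{sz}(s\xi,s\eta)$, and $s$ exchanges $z$-chains and $sz$-chains. The induction hypothesis applies.

From now on $\alpha(z)\in\Z$. Then $s$ permutes the positive roots other than $\alpha$ which are integral at $z$, and $I_z(\zeta)=\{\alpha\}\sqcup sI_z(s\zeta)$ whenever $\alpha(\zeta)<0$. In particular, we have an isomorphism
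\[
\phi:\kappa\times O_z(s\xi)\to O_z(\xi),\qquad\phi(b,m)=x_{-\alpha}(b)\,\tilde s\,m .
\]

b) If $\alpha(\eta)<0$, then $x_{-\alpha}(b)$ does not change the coefficient of $v_\eta$, by (E1). So
\[
R_z(\xi,\eta)\simeq\kappa\times R_z(s\xi,s\eta).
\]
Induction gives the cells, and a $z$-chain $s\xi=\zeta_0,\dots,\zeta_k=s\eta$ with $k=\ell_z(\xi)-\ell_z(\eta)$. If no step has root $\alpha$, we apply $s$ to it. Otherwise, let $\zeta_{i-1}\to\zeta_i$ be the last such step, and take $\xi,\zeta_0,\dots,\zeta_{i-1}=s\zeta_i,s\zeta_{i+1},\dots,s\zeta_k$. Either way, we get a $z$-chain from $\xi$ to $\eta$ with $k$ steps.

c) If $\alpha(\eta)\ge0$, it is $x_\alpha$ which does not change the coefficient of $v_\eta$. For $b\ne0$, \eqref{eq:sl2} gives $\phi(b,m)=x_\alpha(b^{-1})m'$ with $m'=x_{-\alpha}(-b)\alpha^\vee(b^{-1})m$. Moreover, $(b,m)\mapsto(b,m')$ is an automorphism of $\kappa^*\times O_z(s\xi)$. So the parts $b=0$ and $b\ne0$ of $R_z(\xi,\eta)$ are isomorphic to
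\[
R_z(s\xi,s\eta)\qquad\text{and}\qquad\kappa^*\times R_z(s\xi,\eta).
\]
This gives the cells. The second part is nonempty, since $R_z(\xi,\eta)$ is a nonempty open subset of an affine space. So there is a $z$-chain from $s\xi$ to $\eta$ with $\ell_z(\xi)-1-\ell_z(\eta)$ steps, and we put $\xi\to s\xi$ in front of it.
\end{proof}

\begin{rema}\label{re:step}
Applied to a chain with one step, the proposition shows that each step of a $z$-chain strictly lowers $\ell_z$. Taking $z=0$, it strictly lowers $\ell$ too.
\end{rema}

\subsection{The dual dimension of a Hecke path}\label{sse:LS}

In this subsection, $\lambda$ and $z_0$ are in $Y$, and $\nu=z_r-z_0$. We first reprove \cite[Lemma 5.6]{GR08}.

\begin{lemm}\label{le:integral}
Suppose given, for $0<j<r$, a $0$-chain from $\xi_j$ to $\xi_{j+1}$. All steps of all these chains satisfy $t_j\beta(\zeta)\in\Z$ if and only if they all satisfy $\beta(z_j)\in\Z$. In that case, $z_j-t_j\zeta\in Y$ for each term $\zeta$ of the $j$-th chain, and $\nu\in\lambda+Q^\vee$.
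\end{lemm}

\begin{proof}
Follow the point $z_j-t_j\zeta$ through the successive chains. It starts at $z_0$, ends at $z_r-\xi_r$, and does not move between two chains. A step adds $t_j\beta(\zeta)\beta^\vee$ to it. As long as it lies in $z_0+Q^\vee\subset Y$, the two conditions on the next step are equivalent, and they keep it in $z_0+Q^\vee$.
\end{proof}

\begin{prop}\label{pr:LS}
Let $\pi_1$ be a Hecke path with $\lambda,z_0\in Y$. For $0<j<r$, put
\[
d_j=\big(\ell(\xi_j)-\ell(\xi_{j+1})\big)-\big(\ell_{z_j}(\xi_j)-\ell_{z_j}(\xi_{j+1})\big).
\]
Then $\ddim\pi_1=\hgt(\lambda-\nu)-\frac12\sum_jd_j$. The $d_j$ are nonnegative, and they all vanish if and only if $\pi_1$ is an LS path.
\end{prop}

\begin{proof}
a) By Proposition~\ref{pr:local} and Remark~\ref{re:step}, the longest $z_j$-chains from $\xi_j$ to $\xi_{j+1}$ have $\ell_{z_j}(\xi_j)-\ell_{z_j}(\xi_{j+1})$ steps, and each step lowers $\ell$. So $d_j\ge0$, with equality if and only if some $z_j$-chain from $\xi_j$ to $\xi_{j+1}$ lowers $\ell$ by exactly one at each step. With Lemma~\ref{le:integral}, this proves the last sentence.

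b) The function $\psi(p)=\frac12(\lceil p\rceil+\lfloor p\rfloor)-p$ on $\mathbb R$ is odd, has period $1$ and vanishes on $\Z$. Put $\Psi(z,\xi)=\sum_{\beta\in I(\xi)}\psi(\beta(z))$. We claim that $\Psi(z_j,\xi_j)=\Psi(z_j,\xi_{j+1})$ for $0<j<r$. Write $z=z_j$ and, for $w\in W$, consider the finite sum
\[
C(w)=\sum_{\beta\in\Phi}\psi(\beta(z))\,\big(\mathbf 1_{\Phi^+}-\mathbf 1_{w\Phi^+}\big)(\beta)=2\sum_{\beta>0,\ w^{-1}\beta<0}\psi(\beta(z)).
\]
Let $s=s_\gamma$ with $\gamma(z)\in\Z$. The function $\beta\mapsto\psi(\beta(z))$ is $s$-invariant, so $C(sw)=C(s)+C(w)$. Taking $w=s$ gives $C(s)=0$, hence $C(sw)=C(w)$.

Now let $\zeta=w\lambda$ be a term of a $z$-chain from $\xi_j$ to $\xi_{j+1}$. The roots in the last sum are those of $I(\zeta)$, and some roots vanishing on $\zeta$. The latter are integral at $z$ by Lemma~\ref{le:integral}, so they contribute nothing. Thus $C(w)=2\Psi(z,\zeta)$, and the claim follows.

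c) For $\beta\in I(\xi_j)$, no integer lies strictly between $p=\beta(z_{j-1})$ and $q=\beta(z_j)<p$. So the number of integers among $p$ and $q$ is
\[
\lceil p\rceil+\lfloor p\rfloor-\lceil q\rceil-\lfloor q\rfloor=2\big(p-q+\psi(p)-\psi(q)\big).
\]
Summing over $\beta$ and using \eqref{eq:ht}, we get
\[
\ell_{z_{j-1}}(\xi_j)+\ell_{z_j}(\xi_j)=2(t_j-t_{j-1})\hgt(\lambda-\xi_j)+2\Psi(z_{j-1},\xi_j)-2\Psi(z_j,\xi_j).
\]
Now sum over $j$. The terms $\Psi$ cancel by b), and those at $z_0,z_r\in Y$ vanish. Hence
\[
\codim\pi_1+\ddim\pi_1=2\hgt(\lambda-\nu).
\]
On the other hand, $\ell_{z_0}=\ell_{z_r}=\ell$, so the definitions give $\codim\pi_1-\ddim\pi_1=\sum_jd_j$.
\end{proof}

\begin{rema}\label{re:max}
The bound $\hgt(\lambda-\nu)$ is attained by some path with the same shape and ends. Indeed, $\nu$ lies in $\lambda+Q^\vee$ and in the convex hull of $W\lambda$. The points with these two properties are the weights of the simple $\g^\vee$-module of highest weight $\lambda$ \cite[Proposition 11.3]{Kac90}, and each weight is the end of an LS path of shape $\lambda$ starting at $0$ \cite{Lit94}. So the LS paths are exactly the Hecke paths of maximal dual dimension, among those with given shape and ends. These two citations serve only for this rewording.
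\end{rema}

\section{Segments and their retractions}\label{se:segments}

We parametrize all the broken segments above a path (\ref{sse:lifts}), then select the straight ones (\ref{sse:straight}). This gives the two theorems (\ref{sse:theorems}). The last subsection concerns the action of $(\C^*)^N$.

Fix a $\lambda$-path $\pi_1$, with the notation of \ref{sse:defpaths}, and a point $y\in\I$ with $\rho(y)=z_r$. Put $N=\ddim\pi_1$.

\subsection{Broken segments above a path}\label{sse:lifts}

Choose $g_{r+1}\in U^-$ with $y=g_{r+1}z_r$. For $a=(a_j)$ in $\prod_{j=1}^r\kappa^{I_{z_j}(\xi_j)}=\kappa^N$, define
\begin{equation}\label{eq:lift}
g_j=g_{j+1}\,u_{z_j,\xi_j}(a_j),\qquad\pi_a(t)=g_j\,\pi_1(t)\quad\text{for }t_{j-1}\le t\le t_j .
\end{equation}
This is consistent, because $u_{z_j,\xi_j}(a_j)$ fixes $z_j$.

\begin{prop}\label{pr:lifts}
The map $a\mapsto\pi_a$ is a bijection from $\kappa^N$ onto the set of broken segments $\pi$ with $\rho\pi=\pi_1$ and $\pi(1)=y$.
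\end{prop}

\begin{proof}
Such a $\pi$ is piecewise of the form $u\pi_1$ with $u\in U^-$. Suppose that $u$ and $u'$ are used just before and just after some $t\in\left]t_{j-1},t_j\right[$. Then $u^{-1}u'$ fixes $\pi_1(t)$. Since $I_{\pi_1(t)}(\xi_j)=\emptyset$, it fixes $\pi_1([t_{j-1},t])$ by Lemma~\ref{le:short}, and we may replace $u$ by $u'$. So a single $u$ serves on all of $[t_{j-1},t_j]$. If $\pi(t_j)=g_{j+1}z_j$, then $g_{j+1}^{-1}u$ fixes $z_j$, and Lemma~\ref{le:short} gives a unique $a_j$ such that $\pi=g_j\pi_1$ on $[t_{j-1},t_j]$. We conclude by descending induction on $j$.
\end{proof}

\begin{NB}
It follows that a segment is determined by its ends, so nothing is lost by treating segments as maps. Let $\pi,\pi'$ be segments with the same ends, of shapes $\lambda,\lambda'$ with $\hgt\lambda'\le\hgt\lambda$. We may assume $\pi(t)=x+t\lambda$. The $\lambda'$-path $\rho\pi'$ has mean velocity $\lambda$, so all its velocities equal $\lambda'$ by \eqref{eq:ht}. Hence $\rho\pi'=\pi$, and $\pi'=\pi$ because $\ddim\pi=0$.
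\end{NB}

\subsection{A criterion for straightness}\label{sse:straight}

\begin{prop}\label{pr:straight}
Let $a\in\kappa^N$ and $m=g_1v_{\xi_1}$. The following are equivalent:
\begin{itemize}
\item[i)] $\pi_a$ is a segment;
\item[ii)] the function $\varphi(t)=\omega_{\pi_a(t)}(m)-ct$ is constant on $[0,1]$;
\item[iii)] $F_{z_j,\xi_j,\xi_{j+1}}(a_j)\ne0$ for $0<j<r$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $\pi_a(t)=g(x+t\xi)$ on some interval, with $\xi\in W\lambda$. On this interval,
\begin{equation}\label{eq:phi}
\varphi(t)=\min_\mu\Big(\omega\big((g^{-1}m)_\mu\big)+\mu(x)+t\,(\mu(\xi)-c)\Big).
\end{equation}
By \eqref{eq:E}, the term $\mu=\mu_\xi$ is constant and all the others are strictly increasing. In particular, $\varphi$ is constant on $[t_0,t_1]$, where $g^{-1}m=v_{\xi_1}$.

i) $\Rightarrow$ ii). The segment $\pi_a$ has shape $\lambda$, since it retracts onto a $\lambda$-path (Lemma~\ref{le:rho}). So \eqref{eq:phi} holds on all of $[0,1]$, and $\varphi$ is concave and nondecreasing. Being constant near $0$, it is constant.

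ii) $\Rightarrow$ i). Choose $g\in G$ with $gm\in\C^*v_\lambda$. By Lemmas~\ref{le:val} and~\ref{le:rho}, $g\pi_a$ is a broken segment, and
\[
\varphi(t)+ct=\omega_{g\pi_a(t)}(v_\lambda)=\mu_\lambda\big(\rho(g\pi_a(t))\big).
\]
So every velocity $\xi$ of the $\lambda$-path $\rho g\pi_a$ satisfies $\mu_\lambda(\xi)=c$, which forces $\xi=\lambda$ by \eqref{eq:E}. As $I(\lambda)=\emptyset$, we can take $r=1$ for this path. By Proposition~\ref{pr:lifts}, $g\pi_a$ is a segment.

ii) $\Leftrightarrow$ iii). Put $m_j=g_j^{-1}m$, so that $m_{j+1}=u_{z_j,\xi_j}(a_j)m_j$. By \eqref{eq:phi}, $\varphi$ is constant on $[t_{j-1},t_j]$ if and only if the term $\mu_{\xi_j}$ attains the minimum at $t_{j-1}$, that is, if and only if $v_{\xi_j}$ occurs in $\ini_{z_{j-1}}(m_j)$. In that case, it is the only term to attain the minimum at $t_j$, so $\ini_{z_j}(m_j)\in\kappa^*v_{\xi_j}$. Then \eqref{eq:in} gives
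\[
\ini_{z_j}(m_{j+1})\in\kappa^*\,\bar u_{z_j,\xi_j}(a_j)\,v_{\xi_j}.
\]
Hence, if $\varphi$ is constant on $[t_{j-1},t_j]$ and $j<r$, it is constant on $[t_j,t_{j+1}]$ if and only if $F_{z_j,\xi_j,\xi_{j+1}}(a_j)\ne0$.
\end{proof}

\subsection{The two theorems}\label{sse:theorems}

Let $S(\pi_1,y)$ be the set of segments $\pi$ with $\rho\pi=\pi_1$ and $\pi(1)=y$.

\begin{theo}\label{th:main}
1) The map $a\mapsto\pi_a$ is a bijection onto $S(\pi_1,y)$ from the Zariski open set
\[
P=\Big\{a\in\kappa^N\ \Big|\ \prod_{0<j<r}F_{z_j,\xi_j,\xi_{j+1}}(a_j)\ne0\Big\}.
\]

2) This set is nonempty if and only if $\pi_1$ is a Hecke path. It is then a finite disjoint union of cells, exactly one of which has dimension $N$.

3) If $\pi_1$ is a Hecke path and $\lambda,\pi_1(0)\in Y$, then $N\le\hgt(\lambda-\pi_1(1)+\pi_1(0))$, with equality if and only if $\pi_1$ is an LS path.
\end{theo}

\begin{proof}
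Segments are broken segments (Lemma~\ref{le:rho}), so 1) follows from Propositions~\ref{pr:lifts} and~\ref{pr:straight}. The set $P$ is the product of the $R_{z_j}(\xi_j,\xi_{j+1})$ and of $\kappa^{I_{z_r}(\xi_r)}$. So 2) follows from Proposition~\ref{pr:local} and the irreducibility of $P$. Finally, 3) is Proposition~\ref{pr:LS}.
\end{proof}

\begin{theo}\label{th:retract}
If $\pi$ is a segment of shape $\lambda$, then $\rho\pi$ is a Hecke path of shape $\lambda$. If $\pi(t)=g(x+t\xi)$ with $x,\xi\in Y$, the ends of $\rho\pi$ are in $Y$.
\end{theo}

\begin{proof}
By Lemma~\ref{le:rho}, $\rho\pi$ is a $\lambda$-path. It is a Hecke path because $S(\rho\pi,\pi(1))$ is nonempty. For the last assertion, $GY\cap\A=N(K)Y=Y$ by the definition of $\I$.
\end{proof}

For $K=\C(\!(\varpi)\!)$ and $\tilde a=a$, formula \eqref{eq:lift} has the form used in \cite[\S6.3]{GR08} to relate $P$ to Mirkovi\'c-Vilonen cycles. That discussion needs no change.

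\subsection{The set of parameters need not be toric}\label{sse:toric}

Take $G=\mathrm{SL}_3$ and $K=\C(\!(\varpi)\!)$. Let $\theta=\alpha_1+\alpha_2$ and $\lambda=2\theta^\vee$. Let $\pi_1$ go from $0$ to $-\theta^\vee$ with velocity $-\lambda$, then back to $0$ with velocity $\lambda$. It is a Hecke path, with one parameter $d$ at $t=1/4$ and three parameters $a,b,e$ at $t=1/2$. So $N=4=\hgt\lambda$, and $\pi_1$ is even an LS path.

We may take $L=\mathfrak{sl}_3$, with $v_\lambda=E_{31}$ and $v_{-\lambda}=E_{13}$. There is no condition on $d$. At $t=1/2$,
\[
\bar u=x_{-\alpha_1}(a)\,x_{-\alpha_2}(b)\,x_{-\theta}(e)=\begin{pmatrix}1&0&0\\a&1&0\\e&b&1\end{pmatrix},
\]
and the coefficient of $E_{31}$ in $\bar uE_{13}\bar u^{-1}$ is $e(ab-e)$. Hence
\[
P=\{(a,b,e,d)\in\C^4\mid e\,(ab-e)\ne0\},
\]
which is not stable under $(\C^*)^4$.

No other choice of coordinates helps. On a torus-stable Zariski open subset of $\C^4$, an invertible regular function is a scalar times a Laurent monomial in those coordinates which vanish nowhere on the subset. So it is constant, or its differential vanishes nowhere. But $(ab-e)/e$ is invertible and nonconstant on $P$, and its differential vanishes at $(0,0,1,0)$. Thus no Zariski neighbourhood of this point in $P$ is isomorphic to a torus-stable open subset of $\C^4$.

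\end{document}
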